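\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inducing with marks and the dichotomy for quadratic maps]{Inducing with marks and the dichotomy for rare events of almost every stochastic quadratic map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inducing, point processes, extremal index, Collet--Eckmann maps, Misiurewicz maps}
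\subjclass[2020]{37A50, 37E05, 37B20, 60G55, 60G70}

\begin{abstract}
We show that the Rare Events Point Process of any sequence of shrinking targets has the same limits as a marked process of the induced system. This removes both hypotheses of the inducing theorem of Bansard-Tresse and Freitas. We then extend their dichotomy from the countable set of Misiurewicz--Thurston parameters to Lebesgue almost every quadratic map with an absolutely continuous invariant probability. For these maps, the visits to small balls are asymptotically Poisson at every non-periodic point of the attractor and geometric compound Poisson at every periodic point. For every Collet--Eckmann map the same holds outside a set of centres of Hausdorff dimension zero. Exceptions do occur: we construct Misiurewicz maps with a fixed point and a non-periodic point at which the process has no limit.
\end{abstract}

\maketitle
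\tableofcontents

\section{Introduction}

The visits of a chaotic orbit to a small ball are recorded by the Rare Events Point Process (REPP). For sufficiently expanding maps, the limit of this process obeys a dichotomy. It is a standard Poisson process when the centre $\zeta$ of the ball is not periodic. When $\zeta$ is periodic, the visits come in clusters of geometric size, whose parameter $\theta$ is the Extremal Index. Results of this kind were proved in \cite{FFT12,K12,AFV15}.

Without uniform expansion, the usual approach is to induce. It was introduced for this problem in \cite{BSTV03} and developed in \cite{HWZ14,FFTV16} for targets inside the base. Zweim\"uller \cite{Z19} treated the first hitting time to targets outside the base by means of their shadows in it. Bansard-Tresse and Freitas \cite{BF23} did the same for the whole REPP, assuming that the passage from the shadow to the target is fast and that a single excursion rarely contains two visits. They deduced the dichotomy for Misiurewicz--Thurston quadratic maps, whose critical orbit is finite. Demers and Todd \cite{DT23} studied hitting times and escape rates for a class of unimodal maps which also have a finite critical orbit. More recently, Bansard-Tresse \cite{B25} obtained the dichotomy for cylinders in positive recurrent countable Markov shifts.

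Only countably many quadratic maps have a finite critical orbit, whereas the stochastic parameters, those with an absolutely continuous invariant probability (acip), have positive Lebesgue measure. For maps with an infinite critical orbit, the results we know of restrict the centre. They concern almost every centre \cite{C01,BV03,BT09,FFT10}, the critical point and value of Benedicks--Carleson maps \cite{FF08}, or centres at which one assumes control of the density or of the approach of the critical orbit \cite{FFT13,DT21}. The difficulty is that the density has a one-sided square root singularity at each postcritical point, and these points are typically dense in the attractor.

Our main result, Theorem~\ref{thm:typical}, is that the dichotomy holds \emph{at every point of the attractor for almost every stochastic parameter}. The proof has three steps.

In Section~\ref{sec:abstract} we mark each excursion from the base by its number of visits to the target. The resulting inducing theorem needs no hypothesis on the targets, and the inducing time need not be a first return. It reduces the problem to returns which occur within a time logarithmic in the radius.

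In Section~\ref{sec:CE} we estimate these returns for all Collet--Eckmann maps, with no assumption on the recurrence of the critical point. The key fact is that an interval which comes back near itself after $s$ iterates has grown exponentially in $s$. It follows that an unexpected cluster requires two postcritical points to be extremely close to each other. This gives an explicit separation condition under which the dichotomy holds everywhere.

In Section~\ref{sec:typical} we verify that condition for almost every parameter.

One might expect the dichotomy to hold for all Collet--Eckmann maps, or at least for those with a non-recurrent critical point. In Section~\ref{sec:failure} we show that it does not, and that it can fail even at a non-periodic point.

\section{Inducing with marks for Rare Events Point Processes}\label{sec:abstract}

Let $(X,\mu,T)$ be an ergodic probability preserving system. We write $\mu_E$ and $\leb_E$ for normalised restrictions to $E$, $|E|$ for Lebesgue measure, and $r_E=\inf\{i\ge1:T^ix\in E\}$. The letters $C$ and $c$ denote positive constants which may change from line to line.

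\begin{defn}
An \emph{inducing scheme} consists of a set $Y\subset X$, a function $R:Y\to\{1,2,\dots\}$ and a probability $\nu$ on $Y$ with the following properties. The map $F=T^R$ sends $Y$ to itself, $\nu$ is $F$-invariant and ergodic, $\bar R=\int R\dd\nu<\infty$, and
\begin{equation}\label{eq:kac}
\int g\dd\mu=\frac1{\bar R}\int\sum_{k=0}^{R-1}g\circ T^k\dd\nu\qquad\text{for all measurable }g\ge0.
\end{equation}
We put $R_j=\sum_{i<j}R\circ F^i$. For $\mu(E)>0$, the \emph{mark}, the REPP and the \emph{marked induced process} are
\[
Z_E=\sum_{k=0}^{R-1}\one_E\circ T^k,\qquad
N_E=\sum_{i\ge0}(\one_E\circ T^i)\,\delta_{i\mu(E)},\qquad
\widehat N_E=\sum_{j\ge0}(Z_E\circ F^j)\,\delta_{j\bar R\mu(E)}.
\]
We consider $N_E$ under $\mu$ and $\widehat N_E$ under $\nu$.
\end{defn}

By \eqref{eq:kac}, $\nu\le\bar R\mu$ and $\int Z_E\dd\nu=\bar R\mu(E)$. Thus both processes give expected mass at most $t+\bar R\mu(E)$ to an interval of length $t$, and they form tight families for the vague topology on $[0,\infty)$. Convergence in law is denoted by $\Rightarrow$.

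\begin{thm}\label{thm:induce}
For every inducing scheme and every sequence of sets with $0<\mu(E_n)\to0$, we have $N_{E_n}\Rightarrow N$ if and only if $\widehat N_{E_n}\Rightarrow N$.
\end{thm}

The proof combines the usual time change (see \cite{BSTV03}, and \cite{FFM18,PS20} for versions with marks) with the change of initial law from \cite{Z07}.

\begin{proof}
Write $\eps=\mu(E_n)$. Let $\varphi\ge0$ be Lipschitz and supported in $[0,t]$, and set $G_n=\exp(-N_{E_n}(\varphi))$. It suffices to show that
$\int G_n\dd\mu-\int\exp(-\widehat N_{E_n}(\varphi))\dd\nu\to0$.

We have $\|G_n\circ T-G_n\|_{L^1(\mu)}\le\eps(\varphi(0)+\operatorname{Var}\varphi)\to0$. Let $u=\mathrm d\nu/\mathrm d\mu\le\bar R$, and let $\widehat T$ be the transfer operator of $\mu$. For each fixed $m$,
\[
\int G_n\dd\nu=\int G_n\cdot\frac1m\sum_{i<m}\widehat T^iu\dd\mu+o(1).
\]
These averages tend to $1$ in $L^2(\mu)$ by the mean ergodic theorem. Hence $\int G_n\dd\nu-\int G_n\dd\mu\to0$.

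Let $J_n=\lceil(t+1)/(\bar R\eps)\rceil$ and $\Delta_n=\eps\max_{j\le J_n}|R_j-j\bar R|$. By Birkhoff's theorem, $\Delta_n\to0$ $\nu$-almost surely. If $\Delta_n<1$, only the excursions with $j<J_n$ contribute to $N_{E_n}(\varphi)$ or $\widehat N_{E_n}(\varphi)$. A visit at a time $i\in[R_j,R_{j+1})$ of such an excursion satisfies $|i\eps-j\bar R\eps|\le\Delta_n+\bar R\eps$. Therefore
\[
|N_{E_n}(\varphi)-\widehat N_{E_n}(\varphi)|\le\operatorname{Lip}(\varphi)(\Delta_n+\bar R\eps)\sum_{j<J_n}Z_{E_n}\circ F^j .
\]
The last sum has bounded expectation, so the difference tends to $0$ in $\nu$-probability.
\end{proof}

For the first return map $T_A$ to a set $A$, we have $\nu=\mu_A$, and the shadow set of \cite{Z19,BF23} is $E'=\{Z_E\ge1\}$.

\begin{cor}\label{cor:BF}
Suppose $0<\mu(E_n)\to0$ and $\mu_{E_n}(r_{E_n}<r_A)\to0$. Then $\mu(E_n')\sim\mu(E_n)$, and the REPP of $E_n'$ for $(A,\mu_A,T_A)$ converges to $N$ if and only if $N_{E_n}\Rightarrow N$.
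\end{cor}

\begin{proof}
Applying \eqref{eq:kac} to the indicator of $E_n\cap\{r_{E_n}<r_A\}$ gives $\int(Z_{E_n}-\one_{E_n'})\dd\nu=o(\mu(E_n))$. Hence $\nu(E_n')\sim\bar R\mu(E_n)$. Moreover, replacing the marks by $\one_{E_n'}$ changes $\widehat N_{E_n}$ on a given bounded interval with probability $o(1)$.
\end{proof}

\begin{rem}
When the limit has infinitely many atoms, convergence of the point processes is equivalent to convergence of their interarrival times. So Corollary~\ref{cor:BF} is the abstract theorem of \cite{BF23} without its first hypothesis, and Theorem~\ref{thm:induce} dispenses with the second as well.
\end{rem}

We now specialise to interval maps.

\begin{defn}
An inducing scheme is a \emph{Gibbs--Markov interval scheme} if $Y$ is an interval, partitioned modulo a null set into intervals $\omega$, such that:
\begin{itemize}
\item $R$ is constant on $\omega$, $F\omega=Y$, and $T^k|_\omega$ is continuous and monotone for $k\le R(\omega)$;
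\item there are $C,\chi>0$ such that, for every $v$-cylinder $P\subset\omega$ of $F$, every Borel set $G\subset Y$ and every $l\ge0$,
\begin{equation}\label{eq:GM}
\nu(P)\le Ce^{-\chi v}\nu(\omega),\qquad
|\nu(P\cap F^{-v-l}G)-\nu(P)\nu(G)|\le Ce^{-\chi l}\nu(P)\nu(G).
\end{equation}
\end{itemize}
\end{defn}

The bounds \eqref{eq:GM} hold for all full branch Gibbs--Markov maps \cite{AD01}.

Let $B$ be an interval, and let $Z_B^v\le Z_B$ be the function equal on each $v$-cylinder to the minimum of $Z_B$ there. For $k<R(\omega)$ the set $\omega\cap T^{-k}B$ is an interval, so its indicator is non-constant on at most two $v$-cylinders. Consequently
\begin{equation}\label{eq:approx}
\int(Z_B-Z^v_B)\dd\nu\le\sum_\omega2R(\omega)\,Ce^{-\chi v}\nu(\omega)\le Ce^{-\chi v}.
\end{equation}

For $0<\theta\le1$, let $\Pi_\theta$ be the compound Poisson process whose clusters arrive at rate $\theta$ and have size $j\ge1$ with probability $\theta(1-\theta)^{j-1}$. In particular, $\Pi_1$ is the standard Poisson process.

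\begin{thm}\label{thm:CP}
Suppose $T$ has a Gibbs--Markov interval scheme. Let $B_n$ be intervals with $0<\mu(B_n)\to0$, and put $\Sigma_{n,s}=\sum_{i=1}^s\one_{B_n}\circ T^i$.
\begin{itemize}
\item[(a)] Every limit point of $N_{B_n}$ is a compound Poisson process, possibly zero.
\item[(b)] Assume that $\mu_{B_n}(\Sigma_{n,s}=j-1)\to\theta(1-\theta)^{j-1}$ for each $j\ge1$ and all $s$ large enough in terms of $j$. Assume also that
\[
\Gamma(s,t):=\limsup_{n}\mu_{B_n}\Big(\bigcup_{s<i\le t/\mu(B_n)}T^{-i}B_n\Big)\longrightarrow0\quad\text{as }s\to\infty,\ t\to0 .
\]
Then $N_{B_n}\Rightarrow\Pi_\theta$.
\item[(c)] If $N_{B_n}\Rightarrow\Pi_\theta$ and $1\le s_n=o(1/\mu(B_n))$, then $\limsup_n\mu_{B_n}(T^{-s_n}B_n)\le1-\theta$.
\end{itemize}
\end{thm}

The relation between short returns and cluster sizes in (b) is well known; see for instance \cite{HV20}.

\begin{proof}
(a) Write $\eps=\mu(B_n)$. A limit point $N$ is stationary, because $\mu$ is invariant. Its intensity is at most Lebesgue measure, so it has no fixed atoms.

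Take Lipschitz functions $\varphi_1,\varphi_2\ge0$ with compact supports in $[0,t]$ and $[t',\infty)$, where $t<t'$. Let $v=\lceil\eps^{-1/2}\rceil$. By \eqref{eq:approx}, replacing $Z_{B_n}$ by $Z^v_{B_n}$ changes $\widehat N_{B_n}(\varphi_1)$ by $o(1)$ in $L^1$. The new variable is constant on cylinders of length $\lfloor t/(\bar R\eps)\rfloor+v$, while $\widehat N_{B_n}(\varphi_2)$ is a function of $F^{\lceil t'/(\bar R\eps)\rceil}$. The gap between these two times tends to infinity. Hence \eqref{eq:GM} and Theorem~\ref{thm:induce} give
\[
\mathbb E e^{-N(\varphi_1)-N(\varphi_2)}=\mathbb E e^{-N(\varphi_1)}\,\mathbb E e^{-N(\varphi_2)}.
\]
Thus $t\mapsto N[0,t]$ is a non-decreasing integer valued process with stationary independent increments, that is, a compound Poisson process.

(b) Let $H=\lfloor t/\eps\rfloor$. Splitting according to the time of the $j$-th last visit in $[0,H]$ and using invariance, we get
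\begin{equation}\label{eq:last}
\mu(N_{B_n}[0,t]\ge j)=\eps\sum_{l=0}^{H}\mu_{B_n}(\Sigma_{n,l}=j-1).
\end{equation}
Compare the terms with $l\ge s$ to the term $l=s$. For any limit point $N$ and large $s$, this gives
\[
\big|t^{-1}\mathbb P(N[0,t]\ge j)-\theta(1-\theta)^{j-1}\big|\le\Gamma(s,t).
\]
As $t\to0$, the quantity $t^{-1}\mathbb P(N[0,t]\ge j)$ tends to the rate of clusters of size at least $j$. Hence $N$ has the law of $\Pi_\theta$.

(c) By \eqref{eq:last} with $j=1$, we have $1-e^{-\theta t}\le t\big(1-\limsup_n\mu_{B_n}(T^{-s_n}B_n)\big)$. Divide by $t$ and let $t\to0$.
\end{proof}

When $R$ has exponential tails, only returns within a logarithmic time matter in (b).

\begin{lem}\label{lem:mid}
Suppose in addition that $\nu(R>n)$ decays exponentially. There are $L,C$ such that, for every interval $B$ with $0<\eps=\mu(B)\le1/2$ and every integer $H\ge1$,
\[
\mu_B\Big(\bigcup_{L\log(1/\eps)<i\le H}T^{-i}B\Big)\le CH\eps .
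\]
\end{lem}

\begin{proof}
Let $G$ be the union in the statement and $G'=\bigcup_{0\le i<H}T^{-i}B$. Put $\ell=L\log(1/\eps)$ and $v=\lceil2\chi^{-1}\log(1/\eps)\rceil$.

By \eqref{eq:GM} with $l=0$, there is $\kappa>0$ with $\int e^{\kappa R_v}\dd\nu\le C^v$. Since $R\le R_v$, we obtain $\int_{\{R_v>\ell\}}R\dd\nu\le C^{v+1}e^{-\kappa\ell/2}\le\eps^2$ if $L$ is large.

If $R_v(y)\le\ell$ and $T^ky\in G$ for some $k<R(y)$, then $F^vy\in G'$. So \eqref{eq:kac}, \eqref{eq:approx} and \eqref{eq:GM} give
\[
\bar R\,\mu(B\cap G)\le\int Z_B^v\cdot\one_{G'}\circ F^v\dd\nu+C\eps^2\le C\eps\,\nu(G')+C\eps^2\le CH\eps^2.\qedhere
\]
\end{proof}

\section{Dichotomy for Collet--Eckmann quadratic maps}\label{sec:CE}

For $a\in(0,2]$ let $T=T_a:x\mapsto a-x^2$. This is linearly conjugate to the map $1-ax^2$ used in \cite{BF23}. It preserves $X=[-\beta,\beta]$, where $-\beta\ge-2$ is the negative fixed point, and $|T'|\le4$ on $X$. Preimages are taken in $\mathbb R$, and $B(x,r)=(x-r,x+r)$. Put
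\[
c_m=T^m(0),\qquad D_m=|(T^{m-1})'(c_1)|,\qquad\text{so that}\quad D_{m+1}=2|c_m|D_m\quad(m\ge1).
\]
The map is \emph{Collet--Eckmann} if $\liminf m^{-1}\log D_m>0$. In that case $|c_m|\ge c4^{-m}$ for $m\ge1$. We use the following known properties of such maps, with constants $\chi>0$ and $\rho_0\in(0,1/2)$.

\begin{enumerate}
\item[(P1)] All periodic orbits are repelling. If an interval $J$ meets $X$ and $|T^nJ|\le\rho_0$, then $|J|\le Ce^{-\chi n}$. (See \cite{NS98} and \cite[Main Theorem]{PRS03}.) Applying this with $n+\lfloor\log_5(\rho_0/|T^nJ|)\rfloor$ in place of $n$, we find $\alpha\in(0,1)$ with
\begin{equation}\label{eq:shrink}
|J|\le Ce^{-\chi n}|T^nJ|^\alpha .
\end{equation}

\item[(P2)] There is a unique acip $\mu$, and it is ergodic. Its support $S$ is a finite union of intervals, contains $0$ in its interior, and is covered by finitely many iterates of any neighbourhood of $0$. Moreover, $\mu(E)\le C|E|^{1/2}$ for all Borel sets $E$. (See \cite{NvS91}, \cite{K90} and \cite[Chapters III and V]{MS93}.)

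\item[(P3)] There is a Gibbs--Markov interval scheme for $\mu$ on a neighbourhood $Y$ of $0$, with $\mathrm d\nu/\mathrm d\leb$ bounded away from $0$ and $\infty$, and $\nu(R>n)\le Ce^{-\chi n}$. (See \cite{BLS03}, applied to the deepest renormalisation.) Together with (P2), this gives $\mu(E)\ge c|E|$ for $E\subset S$.

\item[(P4)] Let $q=\gcd R$. The total variation distance between $\mu$ and $\frac1q\sum_{m=M}^{M+q-1}T^m_*\leb_Y$ is at most $Ce^{-\chi M}$. (See \cite[Theorem 2]{Y99}, applied to the tower for $T^q$ with height $R/q$.)

\item[(P5)] Say that $J$ is \emph{$\kappa$-inside} $V$ if both components of $V\setminus J$ have length at least $\kappa|J|$. If $T^n|_V$ is a diffeomorphism, $J\subset V$ and $T^nJ$ is $\kappa$-inside $T^nV$, then the distortion of $T^n|_J$ is at most $(1+1/\kappa)^2$. (This is the Koebe principle \cite[Section IV.1]{MS93}.)
\end{enumerate}

\begin{defn}
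Let $\zeta\in S$. If $\zeta$ is not periodic, set $\theta(\zeta)=1$. If $\zeta$ has prime period $p$, set
\[
\theta(\zeta)=\begin{cases}1-|(T^p)'(\zeta)|^{-1}&\text{if $\zeta$ is not in the critical orbit,}\\
1-|(T^p)'(\zeta)|^{-1/2}&\text{if $\zeta$ is in the critical orbit.}\end{cases}
\]
We say that \emph{the dichotomy holds at $\zeta$} if $N_{B(\zeta,r)}\Rightarrow\Pi_{\theta(\zeta)}$ as $r\to0$.
\end{defn}

It is equivalent to ask for convergence along a sequence of balls $B_n$ with $n\mu(B_n)\to\tau>0$, as in \cite{BF23}. Indeed, two nested sequences of targets whose measures have ratio tending to $1$ give the same limits.

\begin{defn}
Let $\delta_m=\min\{|c_m-c_k|:0\le k<m,\ c_k\ne c_m\}$. The map $T$ is \emph{separated} if $D_m\delta_m\to\infty$. A point $\zeta$ is \emph{Diophantine} if $D_m|c_m-\zeta|\to\infty$.
\end{defn}

\begin{thm}\label{thm:CE}
Let $T$ be a Collet--Eckmann quadratic map.
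\begin{itemize}
\item[(i)] If $T$ is separated, the dichotomy holds at every $\zeta\in S$.
\item[(ii)] The dichotomy holds at every Diophantine $\zeta\in S$. In particular, it holds at the critical point, and outside a set of Hausdorff dimension zero.
\item[(iii)] For every non-periodic $\zeta\in S$, we have $N_{B(\zeta,e^{-u})}\Rightarrow\Pi_1$ as $u\to\infty$ along a subset of $(0,\infty)$ of density one.
\end{itemize}
\end{thm}

\begin{rem}
Misiurewicz--Thurston maps have $\inf\delta_m>0$, so (i) contains the quadratic dichotomy of \cite{BF23}. The second sentence of (ii) follows from the first: $D_m|c_m|=D_{m+1}/2$, and a non-Diophantine point lies in infinitely many of the exponentially small balls $B(c_m,m/D_m)$.
\end{rem}

We prove Theorem~\ref{thm:CE} in the following four subsections.

\subsection{Preparatory estimates}

Over a logarithmic time, the iterates of $T$ behave like polynomials of bounded degree. The bounded criticality argument behind this is standard; compare \cite{NP98,PRS03}.

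\begin{lem}\label{lem:poly}
For every $L$ there are $C,d\ge2$ with the following property. Let $J\subset X$ be an interval with $|T^nJ|\le\rho_0/3$ and $n\le L\log(1/|T^nJ|)$. Then, for all Borel sets $E\subset J$ and all $x\in J$,
\begin{gather}
\frac{|T^nE|}{|T^nJ|}\ge\frac1C\Big(\frac{|E|}{|J|}\Big)^d,\label{eq:remez}\\
\frac1C\min\{1,|x|,\dots,|T^{n-1}x|\}^d\,\frac{|T^nJ|}{|J|}\le|(T^n)'(x)|\le C\frac{|T^nJ|}{|J|}.\label{eq:markov}
\end{gather}
\end{lem}

\begin{proof}
Consider first a single iterate on an interval $G$, and let $b=\sup_G|x|$. Then $b|G|/2\le|TG|\le2b|G|$, so
\begin{equation}\label{eq:fold}
\frac{|x|}{b}\frac{|TG|}{|G|}\le|T'(x)|\le4\frac{|TG|}{|G|}\qquad(x\in G).
\end{equation}
Also $|TE|/|TG|\ge(|E|/|G|)^2/16$ for $E\subset G$. Indeed, if $b\ge2|G|$ the distortion is at most $2$, and otherwise $|TG|\le4|G|^2$ while $|TE|\ge|E|^2/4$. These estimates can be composed. It therefore suffices to write $T^n|_J$ as a composition of boundedly many factors, each a single iterate or a diffeomorphism of bounded distortion.

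Let $\rho=|T^nJ|$, and let $V_n$ be the open interval of length $3\rho$ concentric with $T^nJ$. Let $V_i$ be the component of $T^{-(n-i)}V_n$ containing $T^iJ$. Call $i<n$ critical if $0\in V_i$. If $i<j$ are critical, then $V_j$ contains $0$ and $c_{j-i}$, so $c4^{-(j-i)}\le C\rho^\alpha$ by \eqref{eq:shrink}. Since also $j-i\ge1$, we get $j-i\ge c\log(1/\rho)$. The number of critical indices is thus bounded in terms of $L$. They split $T^n$ into single iterates $V_i\to V_{i+1}$ and diffeomorphisms of some $V_i$ onto some $V_j$.

By (P5), it remains to check that each factor $V_i\to V_j$ pulls back space: if $T^jJ$ is $\kappa$-inside $V_j$, then $T^iJ$ is $\kappa'$-inside $V_i$, where $\kappa'>0$ depends only on $\kappa$. For a diffeomorphism, apply (P5) to the preimage of the $\frac\kappa2|T^jJ|$-neighbourhood of $T^jJ$. For a single iterate, let $H$ be a component of $V_i\setminus T^iJ$ and $G=H\cup T^iJ$. The interval $TH$ joins $T^{i+1}J$ to $\partial V_{i+1}$, so $|TG|\le(1+1/\kappa)|TH|$. By \eqref{eq:fold}, $|TH|\le4|H||TG|/|G|$. Hence $|H|\ge|G|/(4+4/\kappa)$.
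\end{proof}

Periodic orbits of Collet--Eckmann maps are uniformly hyperbolic \cite{NS98}. The next lemma is a version of this for intervals. It allows $T^s$ to fold the interval, and does not require a periodic point nearby.

\begin{lem}\label{lem:key}
There are $C,\gamma>0$ such that, for every interval $J\subset X$ and every $s\ge1$ with $\diam(J\cup T^sJ)\le\rho_0$,
\[
|J|\le Ce^{-\gamma s}\diam(J\cup T^sJ).
\]
\end{lem}

\begin{proof}
Write $r=|J|$ and $\diam(J\cup T^sJ)=Kr$, so that $K\ge1$. By (P1), $r\le Ce^{-\chi s}$. We may assume that $r$ is small, since otherwise $s$ is bounded. With $L=2/\chi$, (P1) then gives $s\le L\log(1/r)$ and
\begin{equation}\label{eq:time}
|T^nJ|\le2\sqrt r\quad\Longrightarrow\quad n\le L\log(1/r).
\end{equation}
Let $d$ be given by Lemma~\ref{lem:poly} for the constant $2L$, and put $n_0=\lceil6L\rceil$ and $b=d^{-n_0}/8$. If $K\ge r^{-b}$, then $K\ge e^{bs/L}$ and we are done.

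Assume $K<r^{-b}$. Let $g=T^s$, let $x$ be the midpoint of $J$, and put $J(t)=X\cap[x-tr,x+tr]$. Note that $|g(x)-x|\le Kr$.

Suppose first that $16^s\le r^{-1/2}$. We have $|g''|\le16^s$ on $X$, and $|g'|\le K$ at some point of $J$. So $|g'|\le K+2$ on $J(r^{-1/2})$, and $gJ(t)\subset J(4Kt)$ for $1\le t\le r^{-1/2}$. Hence $g^nJ\subset J(r^{-1/2})$ for $n=\lfloor\log(1/r)/(2\log4K)\rfloor\ge1$. By \eqref{eq:time}, $ns\le L\log(1/r)$. Thus $s\le4L\log(4K)$, as required.

Suppose now that $16^s>r^{-1/2}$, so that $n_0s>L\log(1/r)$. As long as $|gJ(t)|\le\sqrt r$, we can apply \eqref{eq:remez} to $J\subset J(t)$ and get $|gJ(t)|\le Ct^dKr$. The length $|gJ(t)|$ is continuous in $t\ge1/2$ and starts below $\sqrt r$. So there is $C_1\ge1$ such that
\[
gJ(t)\subset J(C_1Kt^d)\qquad\text{whenever }t\ge1\text{ and }C_1Kt^d<r^{-1/2}.
\]
For small $r$ we have $(C_1K)^{d^{n_0}}<r^{-1/2}$. We may therefore iterate $n_0$ times and obtain $g^{n_0}J\subset J(r^{-1/2})$. This contradicts \eqref{eq:time}.
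\end{proof}

For the rest of this section $\zeta\in S$ is fixed, and constants may depend on it.

\begin{cor}\label{cor:key}
There is $C_0$ such that the following holds for all small $\rho$ and all $s\ge0$. If an interval $J\subset X$ meets $B(\zeta,\rho)$ and $T^sJ\subset B(\zeta,\rho)$, then $|J|\le C_0e^{-\gamma s}\rho$.
\end{cor}

\begin{proof}
By \eqref{eq:shrink}, $|J|\le C\rho^\alpha$. Lemma~\ref{lem:key} then gives $|J|\le Ce^{-\gamma s}(|J|+2\rho)$, which proves the claim for $s$ larger than a constant $s_0$. For $1\le s\le s_0$ and small $\rho$, such a $J$ exists only if $T^s\zeta=\zeta$. In that case $|(T^s)'|>1$ on $J$, so $|J|\le2\rho$. The case $s=0$ is trivial.
\end{proof}

The first consequence is that an interval of length comparable to the target seldom returns to it.

\begin{lem}\label{lem:short}
For every $L$ there are $C,\eta>0$ such that the following holds for all small $r$, with $B=B(\zeta,r)$. Let $W\subset X$ be an interval, $n\ge0$ and $K>0$. If $T^nW$ meets $B$ and $|T^nW|\ge Kr$, then for every $s_0\ge0$,
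\[
\sum_{s\ge s_0,\ n+s\le L\log(1/r)}\leb_W(T^{-(n+s)}B)\le C(Ke^{\gamma s_0})^{-\eta}+Cr^{\eta/2}\log(1/r).
\]
\end{lem}

\begin{proof}
Fix $s$ in the range of summation and let $\rho=\min\{\sqrt r,\ Kre^{\gamma s}/(2C_0)\}$. It suffices to prove that $\leb_W(T^{-(n+s)}B)\le C(r/\rho)^\eta$, and we may assume $\rho\ge2r$.

By Corollary~\ref{cor:key} applied to $T^nW$, the interval $T^{n+s}W$ is not contained in $B(\zeta,\rho)$. Let $W'$ be a component of $W\cap T^{-(n+s)}B(\zeta,\rho)$ which meets $T^{-(n+s)}B$. Its image joins $B$ to $\partial B(\zeta,\rho)$, so $\rho/2\le|T^{n+s}W'|\le2\sqrt r$. Lemma~\ref{lem:poly} with the constant $3L$ gives $|W'\cap T^{-(n+s)}B|\le C(r/\rho)^{1/d}|W'|$. Now sum over $W'$.
\end{proof}

The second consequence bounds the mass which reaches a ball through the critical point. For $m\ge1$, let $U_m(\rho)$ be the component of $T^{-m}B(\zeta,\rho)$ containing $0$; it is empty if $c_m\notin B(\zeta,\rho)$. Let $m_1(\rho)$ and $m_2(\rho)$ be the first and second times $m\ge1$ at which $c_m\in B(\zeta,\rho)$. They may be infinite, and we put $D_\infty=\infty$.

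\begin{lem}\label{lem:mass}
For every $L$ there is $C$ such that, for all small $\rho$ and $k\in\{m_1(\rho),m_2(\rho)\}$,
\[
\sum_{k\le m\le L\log(1/\rho)}\mu(U_m(\rho))\le C(\rho/D_k)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $U=U_m(\rho)$ be a non-empty set in the sum. The interval $T^kU$ contains $c_k\in B(\zeta,\rho)$, so $|T^kU|\le C_0e^{-\gamma(m-k)}\rho$ by Corollary~\ref{cor:key}. The upper bound in \eqref{eq:markov}, for $T^{k-1}$ on $TU$ at the point $c_1$, gives $D_k|TU|\le C|T^kU|$. By invariance and (P2),
\[
\mu(U)\le\mu(TU)\le C|TU|^{1/2}\le Ce^{-\gamma(m-k)/2}(\rho/D_k)^{1/2}.
\]
Summing over $m$ finishes the proof.
\end{proof}

\subsection{Decomposition of the measure of a small ball}\label{sec:pieces}

Write $B=B(\zeta,r)$. By (P3), $\mu(B)\ge cr$. So Lemma~\ref{lem:mid} provides a constant $L$ such that, with
\[
\ell=\lfloor L\log(1/r)\rfloor,\qquad \pi_s(r)=\mu_B\Big(\bigcup_{s<i\le\ell}T^{-i}B\Big),
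\]
we have, along any sequence of radii $r_n\to0$,
\begin{equation}\label{eq:reduce}
\Gamma(s,t)\le\limsup_n\pi_s(r_n)+Ct .
\end{equation}

To estimate $\pi_s$ we break $\mu$ into pieces. Let $M=\lceil2\chi^{-1}\log(1/r)\rceil$, and let $V=B(\zeta,\rho)$ with $r\le\rho\le\rho_0/2$. A \emph{piece over $V$} is a pair $(m,W)$, where $M\le m<M+q$ and $W$ is a component of $T^{-m}V$ contained in $Y$. Its \emph{weight} is $w=|W|/(q|Y|)$.

For each $m$, at most two components meet $Y$ without being contained in it, and by (P1) their length is $O(r^2)$. Hence (P4) gives, in total variation,
\begin{equation}\label{eq:pieces}
\mu|_V=\sum_{(m,W)}w\,T^m_*\leb_W+O(r^2).
\end{equation}
The error is $o(\mu(B))$.

A piece is \emph{folded at age $k$}, where $1\le k\le m$, if $0\in T^{m-k}W$. In that case $c_k\in T^mW$ and $T^{m-k}W\subset U_k(\rho)$. A piece which is not folded at any age is mapped diffeomorphically onto $V$. For every piece, the closure of $T^mW$ contains an endpoint of $V$. Finally, since $\leb_Y\le C\mu$ and $\mu$ is invariant, for every $k$ and every Borel set $U$ we have
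\begin{equation}\label{eq:weight}
\sum_{(m,W):\ m\ge k}w\,\leb_W(T^{-(m-k)}U)\le C\mu(U).
\end{equation}
All the times used below are at most $M+q+\ell=O(\log(1/r))$, so Lemmas~\ref{lem:short} and~\ref{lem:mass} apply to them.

\subsection{The case where $\zeta$ is not periodic}

Here $\tau(r)=\inf\{i\ge1:T^iB\cap B\ne\emptyset\}$ tends to infinity as $r\to0$. By Theorem~\ref{thm:CP}(b) and \eqref{eq:reduce}, $N_B\Rightarrow\Pi_1$ along any sequence of radii for which $\pi_0(r)\to0$.

We use pieces over $B$. The \emph{return probability} of $(m,W)$ is $\leb_W\big(\bigcup_{1\le i\le\ell}T^{-(m+i)}B\big)$. By \eqref{eq:pieces}, $\pi_0(r)$ is, up to $o(1)$, the weighted average of the return probabilities. Lemma~\ref{lem:short}, with $n=m$ and $s_0=\tau(r)$, gives the following.
\begin{equation}\label{eq:thick}
\parbox{0.82\textwidth}{For each fixed $b>0$, the return probability tends to $0$ as $r\to0$, uniformly over the pieces with $|T^mW|\ge br$.}
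\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CE}(iii)]
Let $g(u)=-\log\mu(B(\zeta,e^{-u}))$. This function is non-decreasing, and $0\le g(u)\le u+C$ for $u\ge0$. Fix $\eps>0$. If $|T^mW|<(1-e^{-\eps})r$, then $T^mW\subset B\setminus B(\zeta,e^{-\eps}r)$. So \eqref{eq:pieces} and \eqref{eq:thick} give
\[
\pi_0(e^{-u})\le1-e^{g(u)-g(u+\eps)}+o(1)\le g(u+\eps)-g(u)+o(1).
\]
Since $\int_0^t(g(u+\eps)-g(u))\dd u\le\eps g(t+\eps)$ and $\eps$ is arbitrary, we get $\frac1t\int_0^t\pi_0(e^{-u})\dd u\to0$. By the Koopman--von Neumann lemma, $\pi_0(e^{-u})\to0$ along a set of density one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CE}(i) and (ii) for non-periodic $\zeta$]
Fix $K\ge1$. Put $\rho=(K+1)r$, $m_1=m_1(\rho)$ and $m_2=m_2(\rho)$. We first check that
\begin{equation}\label{eq:second}
rD_{m_2}\to\infty\qquad\text{as }r\to0.
\end{equation}
If the critical orbit is finite, then for small $r$ it can meet $B(\zeta,\rho)$ only at $\zeta$, and only once, so $m_2=\infty$. Otherwise the points $c_m$ are distinct. When $m_2$ is finite, we then have $\delta_{m_2}\le2\rho$ and $|c_{m_2}-\zeta|\le\rho$. Since $m_2\ge\tau(\rho)\to\infty$, either hypothesis gives \eqref{eq:second}.

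For a piece $(m,W)$ over $B$, let $\sigma$ be the least $i\in[1,\ell]$ such that $T^{m+i}W$ meets $B$. If there is no such $i$, the return probability is zero. We divide the other pieces into three classes.

\emph{Pieces which are not folded.} They have $T^mW=B$, so \eqref{eq:thick} applies.

\emph{Folded pieces with $|T^{m+\sigma}W|\ge Kr$.} By Lemma~\ref{lem:short}, with $n=m+\sigma$ and $s_0=0$, their return probability is at most $CK^{-\eta}+o(1)$. Here $C$ and $\eta$ do not depend on $K$.

\emph{Folded pieces with $|T^{m+\sigma}W|<Kr$.} Let $k$ be an age at which the piece is folded, and let $j=k+\sigma$. Since $T^{m+\sigma}W\subset B(\zeta,\rho)$, we have $T^{m-k}W\subset U_j(\rho)$. Both $c_k$ and $c_j$ lie in $B(\zeta,\rho)$, so $j\ge m_2$. Moreover $c_k\in B$, while for $0<i<\sigma$ the point $c_{k+i}\in T^{m+i}W$ is outside $B$. Thus $k$ is the last time before $j$ at which the critical orbit visits $B$, and so $j$ determines $k$. By \eqref{eq:weight}, Lemma~\ref{lem:mass} and \eqref{eq:second}, the total weight of this class is at most
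\[
C\sum_{m_2\le j\le M+q+\ell}\mu(U_j(\rho))\le C(\rho/D_{m_2})^{1/2}=o(r)=o(\mu(B)).
\]

Altogether, $\limsup_{r\to0}\pi_0(r)\le CK^{-\eta}$. Now let $K\to\infty$.
\end{proof}

\subsection{The case where $\zeta$ is periodic}

Let $p$ be the prime period of $\zeta$ and $\lambda=|(T^p)'(\zeta)|>1$. Fix $s$. For small $r$, a point of $B$ can be in $B$ at a time $i\le s$ only if $p$ divides $i$. The sets $B\cap T^{-jp}B$ with $jp\le s$ are nested intervals, which extend a distance $(1+o(1))\lambda^{-j}r$ on each side of $\zeta$. Furthermore, Lemma~\ref{lem:short} with $W=B\cap X$, $n=0$ and $K=1$ gives
\begin{equation}\label{eq:leb}
\lim_{s\to\infty}\limsup_{r\to0}\leb_{B\cap X}\Big(\bigcup_{s<i\le\ell}T^{-i}B\Big)=0.
\end{equation}
It remains to compare $\mu_B$ with Lebesgue measure.

\begin{prop}\label{prop:periodic}
Let $\zeta\in S$ be periodic and not in the critical orbit. Suppose that $r_n\to0$ and $r_nD_{m_1(Kr_n)}\to\infty$ for every $K>1$. Then $N_{B(\zeta,r_n)}\Rightarrow\Pi_{1-1/\lambda}$.
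\end{prop}

\begin{proof}
Let $r=r_n$ and use pieces over $B(\zeta,Kr)$. By \eqref{eq:weight} and Lemma~\ref{lem:mass}, the folded ones have total weight at most $C(Kr/D_{m_1(Kr)})^{1/2}=o(\mu(B))$. For each of the others, (P5) shows that the density of $T^m_*\leb_W$ varies on $B$ by a factor at most $(K+1)^2/(K-1)^2$. The same then holds for their weighted sum.

Since $K$ is arbitrary, \eqref{eq:pieces} shows that $\mu_B-\leb_B\to0$ in total variation. Therefore $\mu_B(T^{-jp}B)\to\lambda^{-j}$ for each $j$, which gives the first assumption of Theorem~\ref{thm:CP}(b) with $\theta=1-1/\lambda$. The second follows from \eqref{eq:leb} and \eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CE}(i) and (ii) for periodic $\zeta$]
If $\zeta$ is periodic and Diophantine, it is not in the critical orbit. Hence $m_1=m_1(Kr)\to\infty$ as $r\to0$. When $m_1$ is finite, $KrD_{m_1}\ge D_{m_1}|c_{m_1}-\zeta|$. So Proposition~\ref{prop:periodic} applies to every sequence of radii, and (ii) is proved.

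Let $T$ be separated, and suppose $\zeta$ is not in the critical orbit. We claim that $\zeta$ is Diophantine. Otherwise $D_m|c_m-\zeta|$ is bounded along a subsequence, on which $c_m\to\zeta$. As $\zeta$ is an isolated fixed point of $T^p$, we eventually have $c_{m+p}\ne c_m$ on this subsequence. Then
\[
D_{m+p}\,\delta_{m+p}\le4^p(4^p+1)D_m|c_m-\zeta|,
\]
which contradicts separation.

Finally, suppose $\zeta$ is in the critical orbit. Then $T$ is Misiurewicz--Thurston and the result is due to \cite{BF23}; we indicate how it follows here. The density of $\mu$ is $(A_\pm+o(1))|x-\zeta|^{-1/2}$ as $x\to\zeta^\pm$, where $A_\pm\ge0$ and $A_++A_->0$ (see \cite{R09} or \cite[formula (50)]{BS21}). Hence $\mu_B(T^{-jp}B)\to\lambda^{-j/2}$. Also, the density of $\mu_B$ with respect to $\leb_{B\cap X}$ is bounded in $L^{3/2}(\leb_{B\cap X})$. By H\"older's inequality, \eqref{eq:leb} holds for $\mu_B$, and Theorem~\ref{thm:CP}(b) applies with $\theta=1-\lambda^{-1/2}$.
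\end{proof}

\section{Dichotomy for almost every stochastic parameter}\label{sec:typical}

\begin{thm}\label{thm:typical}
For Lebesgue almost every $a$ such that $T_a$ has an acip $\mu$, the following holds at every $\zeta\in\operatorname{supp}\mu$ as $r\to0$.
\begin{itemize}
\item[(i)] If $\zeta$ is not periodic, $N_{B(\zeta,r)}$ converges to the standard Poisson process.
\item[(ii)] If $\zeta$ has prime period $p$, then $N_{B(\zeta,r)}\Rightarrow\Pi_\theta$ with $\theta=1-|(T_a^p)'(\zeta)|^{-1}$.
\end{itemize}
\end{thm}

We need two known results. Let $\mathcal A$ be the set of Collet--Eckmann parameters whose critical orbit is infinite and satisfies $\inf_{m\ge1}m^2|c_m|>0$. Avila and Moreira \cite[Theorems A and B]{AM05} proved that almost every quadratic map without an attracting cycle is Collet--Eckmann and has $\limsup_m\log(1/|c_m|)/\log m=1$. Hence almost every stochastic parameter is in $\mathcal A$.

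Next, differentiating $c_{m+1}=a-c_m^2$ gives
\begin{equation}\label{eq:trans}
\partial_ac_m=(T^{m-1})'(c_1)\,Q_m,\qquad Q_m=\sum_{i=0}^{m-1}\frac1{(T^i)'(c_1)}.
\end{equation}
Levin \cite{L02} proved that $\lim Q_m\ne0$ whenever this series converges absolutely, as it does for $a\in\mathcal A$.

By Theorem~\ref{thm:CE}(i), Theorem~\ref{thm:typical} reduces to the following statement.

\begin{prop}\label{prop:sep}
For almost every $a\in\mathcal A$ we have $m^{-1}\log\delta_m\to0$. In particular, $T_a$ is separated.
\end{prop}

The proof compares phase and parameter derivatives, as in \cite{BC85,T93}. For $0\le k<m$, regard $\phi_{m,k}=c_m-c_k$ as a polynomial in the parameter.

\begin{lem}\label{lem:param}
Let $a\in\mathcal A$ and $\eps>0$. For all large $m$, and all $k<m$ with $|\phi_{m,k}(a)|\le e^{-7\eps m}$, there is $\rho\in(0,1]$ such that
\begin{equation}\label{eq:disc}
|\phi_{m,k}|\le6\ \text{ on }\{a'\in\mathbb C:|a'-a|\le\rho\},\qquad\rho\,|\phi_{m,k}'(a)|\ge e^{-3\eps m}.
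\end{equation}
\end{lem}

\begin{proof}
Throughout, $m$ is large in terms of $a$ and $\eps$, and $c_j$, $D_j$ refer to the parameter $a$.

\emph{Step 1: derivatives drop only subexponentially.} Let $1\le i\le j\le m$. Since $T^{j-i}X\supset S$, there is an interval $J\subset X$ containing $c_i$ with $|T^{j-i}J|=e^{-\eps m/2}$. The lower bound in \eqref{eq:markov}, with $L=2/\eps$, gives
\begin{equation}\label{eq:drop}
D_j/D_i\ge c\,m^{-2d}e^{-\eps m/2}\ge e^{-\eps m}.
\end{equation}

\emph{Step 2: perturbed orbits.} Let $z_{j+1}=a'-z_j^2$ for $j\ge i\ge1$ be a complex orbit, and put $u_j=|z_j-c_j|$. Then
\[
\frac{u_{j+1}}{D_{j+1}}\le\frac{|a'-a|}{D_{j+1}}+\frac{u_j}{D_j}\Big(1+\frac{u_j}{2|c_j|}\Big).
\]
If $j\le m$ and $u_j\le e^{-\eps m/2}$, the bracket is at most $1+1/m$. Since $\sum1/D_j<\infty$, it follows that
\begin{equation}\label{eq:perturb}
u_j\le3D_j\big(u_i/D_i+C|a'-a|\big)\qquad(i\le j\le m),
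\end{equation}
provided the right hand side is at most $e^{-\eps m/2}$ for all these $j$.

Take $\rho=e^{-2\eps m}/D_m$, $|a'-a|\le\rho$, $i=1$ and $z_1=a'$. By \eqref{eq:drop}, the right hand side of \eqref{eq:perturb} is at most $Ce^{-\eps m}$. So $|z_j|\le3$ for $j\le m$, which proves the first part of \eqref{eq:disc}.

\emph{Step 3: no cancellation.} We claim that $D_m\ge(1+b)D_k$ if $k\ge1$, where $b\in(0,1]$ depends only on $a$. We may suppose $D_m\le2D_k$. Then $D_j\le2e^{\eps m}D_k$ for $k\le j\le m$, by \eqref{eq:drop}. So \eqref{eq:perturb} applies with $a'=a$, $i=k$ and any $z_k$ in $J=X\cap B(c_k,e^{-7\eps m})$. It gives $u_m\le6e^{-7\eps m}$.

Since $|c_m-c_k|\le e^{-7\eps m}$, we obtain $\diam(J\cup T^{m-k}J)\le14|J|$. By Lemma~\ref{lem:key}, $s=m-k$ is bounded in terms of $a$. As $|T^sc_k-c_k|\le e^{-7\eps m}$, the point $c_k$ is within $o(1)$ of a fixed point of $T^s$. For bounded $s$ there are finitely many of these, all repelling. Thus $D_m/D_k=|(T^s)'(c_k)|\ge1+b$, as claimed.

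Now $Q_j$ converges to a non-zero limit. For $k$ larger than a constant $k_0$, \eqref{eq:trans} therefore gives
\[
|\phi'_{m,k}(a)|\ge D_m\Big(|Q_m|-\frac{|Q_k|}{1+b}\Big)\ge cD_m.
\]
For $k\le k_0$ the bound $|\phi'_{m,k}(a)|\ge cD_m$ holds because $\partial_ac_k$ is bounded. Hence $\rho|\phi'_{m,k}(a)|\ge ce^{-2\eps m}\ge e^{-3\eps m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Fix $\eps>0$ and $k<m$, and write $\phi=\phi_{m,k}$. To each pair $(a,\rho)\in(0,2]\times(0,1]$ satisfying \eqref{eq:disc}, associate the interval $I=B(a,\rho e^{-3\eps m}/100)$. By Cauchy's estimate, $|\phi''|\le48/\rho^2$ on $I$. Thus $|\phi'|\ge e^{-3\eps m}/(2\rho)$ on $I$, and
\[
\big|I\cap\{|\phi|\le e^{-7\eps m}\}\big|\le4\rho e^{-4\eps m}=200\,e^{-\eps m}|I| .
\]
Let $G_{m,k}$ be the intersection of $\{|\phi|\le e^{-7\eps m}\}$ with the union of all these intervals. They lie in $[-1,3]$, and any compact subset of $G_{m,k}$ is covered by finitely many of them with multiplicity at most two. Hence $|G_{m,k}|\le1600\,e^{-\eps m}$, which is summable over all pairs $k<m$.

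By the Borel--Cantelli lemma, almost every $a$ lies in only finitely many $G_{m,k}$. If such an $a$ belongs to $\mathcal A$, Lemma~\ref{lem:param} shows that $\delta_m>e^{-7\eps m}$ for all large $m$. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Failure of the dichotomy for Misiurewicz maps}\label{sec:failure}

A quadratic map is \emph{Misiurewicz} if all its periodic orbits are repelling and $0$ is not in the closure of $\{c_m:m\ge1\}$. For such a map, derivatives grow at a uniform exponential rate along orbit segments which avoid a given neighbourhood of $0$ \cite{M81}. In particular, it is Collet--Eckmann.

\begin{thm}\label{thm:failure}
There are uncountably many Misiurewicz quadratic maps with a fixed point $\xi\in S$ and a non-periodic point $\zeta\in S$ such that neither $N_{B(\xi,r)}$ nor $N_{B(\zeta,r)}$ converges in law as $r\to0$.
\end{thm}

So the exceptional parameters in Theorem~\ref{thm:typical}, and the exceptional centres and radii in Theorem~\ref{thm:CE}, cannot be removed.

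\subsection{The singularities of the density}

Let $T$ be Misiurewicz, and let $\Lambda\subset X$ be a compact forward invariant set with $c_1\in\Lambda$ and $0\notin\Lambda$. Itineraries are written with $\tL$ for $x<0$ and $\tR$ for $x>0$. The symbol $\asymp$ means equality up to a factor bounded away from $0$ and $\infty$.

Suppose the itineraries of $x,y\in\Lambda$ agree in exactly their first $n$ letters. For $j<n$ the intervals $T^j[x,y]$ avoid a fixed neighbourhood of $0$, so their lengths are exponentially small in $n-j$. Hence $T^j$ has uniformly bounded distortion on $[x,y]$ for $j\le n$. Since $T^nx$ and $T^ny$ are on opposite sides of $0$, we obtain, decreasing $\chi$ if necessary,
\begin{equation}\label{eq:code}
|x-y|\asymp|(T^n)'(x)|^{-1},\qquad c4^{-n}\le|x-y|\le Ce^{-\chi n}.
\end{equation}

By \eqref{eq:shrink} and (P5), there is a small $\rho_1>0$ such that, for every $m\ge1$, $T^{m-1}$ maps a neighbourhood of $c_1$ diffeomorphically onto $B(c_m,\rho_1)$ with uniformly bounded distortion. Let $\widetilde U_m\subset S$ be the component of $T^{-m}B(c_m,\rho_1)$ containing $0$. Then $H_m=T^m\widetilde U_m$ is one half of $B(c_m,\rho_1)$. It is the right half when $(T^{m-1})'(c_1)<0$.

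For $y\in\widetilde U_m$ we have $|T^my-c_m|\asymp D_my^2$ and $|(T^m)'(y)|\asymp D_m|y|$. Invariance and the bounds on $\mu$ in (P2) and (P3) therefore give
\begin{align}
\frac{\mathrm d\mu}{\mathrm d\leb}(x)&\ge c\,(D_m|x-c_m|)^{-1/2}&&\text{for almost every }x\in H_m,\label{eq:lower}\\
\mu(\widetilde U_m\cap T^{-m}E)&\le C\,(|E\cap H_m|/D_m)^{1/2}&&\text{for Borel sets }E.\label{eq:upper}
\end{align}

At periodic points of Misiurewicz maps, the Diophantine condition turns out to be almost necessary.

\begin{prop}\label{prop:necessary}
Let $T$ be Misiurewicz, and let $\xi\in S$ be periodic and not in the critical orbit. If the dichotomy holds at $\xi$, then $D_m^{1+\eps}|c_m-\xi|\to\infty$ for every $\eps>0$.
\end{prop}

\begin{proof}
Let $p$ be the period and $\lambda=|(T^p)'(\xi)|$. Fix $b>0$. For small $r$, the set $B(\xi,r)\cap T^{-p}B(\xi,r)$ contains $B(\xi,\lambda^{-1-b}r)$. So Theorem~\ref{thm:CP}(c) gives
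\[
\mu(B(\xi,\lambda^{-1-b}r))\le\lambda^{-1+b}\mu(B(\xi,r))
\]
for all small $r$. Iterating, and using that $b$ is arbitrary, we get $\mu(B(\xi,r))\le C_br^{1-b}$ for every $b\in(0,1/2)$.

If $h=|c_m-\xi|<\rho_1$, then \eqref{eq:lower} gives $c(h/D_m)^{1/2}\le\mu(B(\xi,2h))\le C_b(2h)^{1-b}$. Hence $h\ge c_bD_m^{-1/(1-2b)}$, and we take $b$ small.
\end{proof}

\subsection{Choice of the parameter}

Define words $P_1=\tR\tL\tR$ and $P_{i+1}=P_i^{n_i}\tR\tR$, and let $s_i$ be the length of $P_i$. Consider the sequence
\[
\kappa=\kappa_1\kappa_2\cdots=\tR\tL\tL\,\prod_{i\ge1}\big(\tR^{2b_i}\,\tL\,P_iP_{i+1}\big).
\]
Let $t_i$ be the position at which the $i$-th bracket starts, and let $k_i=t_i+2b_i+1$ be the position at which its part $P_iP_{i+1}$ starts. We choose the integers $b_1,n_1,b_2,n_2,\dots$ in this order, subject only to
\[
b_i\ge i\,t_i,\qquad n_i\ge i\,(k_i+s_i).
\]
This gives uncountably many sequences $\kappa$.

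Each $P_i$ begins with $\tR\tL$, ends with $\tR$ and has an even number of letters $\tR$. Read cyclically, it has a unique longest run of $\tR$'s, of length $2i$. So it is not a power of a shorter word.

The word $\tL\tL$ occurs only once in $\kappa$, so every proper shift of $\kappa$ is smaller than $\kappa$ in the kneading order. Moreover, $\kappa$ is not eventually periodic. Since the quadratic family is full \cite[Chapter II]{MS93}, $\kappa$ is the itinerary of $c_1$ for some $T=T_a$. A non-repelling cycle would attract $0$ and make $\kappa$ eventually periodic. A close return of the critical orbit to $0$ would produce a second occurrence of $\tR\tL\tL$. Hence $T$ is Misiurewicz.

We have $T[0,c_1]=[c_2,c_1]$ and $T[c_2,0]=[c_3,c_1]\supset[0,c_1]$. So every infinite word without $\tL\tL$ is the itinerary of a point of $[c_2,c_1]$. The orbits of these points avoid a fixed neighbourhood of $0$, because a visit to it is followed by $\tR\tL\tL$. We let $\Lambda$ consist of these points together with $c_1,c_2,c_3$. By expansion, a point of $\Lambda$ is determined by its itinerary.

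Let $\xi$ be the fixed point with itinerary $\tR^\infty$, and let $\zeta$ be the point whose itinerary begins with every $P_i$. The itinerary of $\zeta$ contains $\tL$ and arbitrarily long runs of $\tR$'s, so $\zeta$ is not periodic. Since $c_{t_i}\to\xi$ and $c_{k_i+s_i}\to\zeta$, both points are in $S$. The map is now fixed, and the constants below do not depend on $i$.

\subsection{The fixed point}

By \eqref{eq:code}, $|c_{t_i}-\xi|\le Ce^{-2\chi it_i}$, whereas $D_{t_i}\le4^{t_i}$. By Proposition~\ref{prop:necessary}, the dichotomy fails at $\xi$.

On the other hand, let $r_i=\exp(-\sqrt i\,b_i)$ and fix $K$. If $i$ is large and $c_m\in B(\xi,Kr_i)$, then by \eqref{eq:code} more than $3b_i$ consecutive letters $\tR$ start at position $m$. Before the last $\tL$ of the $i$-th bracket, all runs have length at most $2b_i+2i\le3b_i$. So $m\ge n_i\ge ib_i$, and $r_iD_{m_1(Kr_i)}\to\infty$. By Proposition~\ref{prop:periodic}, $N_{B(\xi,r_i)}\Rightarrow\Pi_{\theta(\xi)}$.

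Thus $\Pi_{\theta(\xi)}$ is a limit point but not the limit. This proves Theorem~\ref{thm:failure} for $\xi$.

\subsection{The non-periodic point}

We use balls which have a periodic point of large period on their boundary. Such a ball contains a very short part of the singularity at $c_{k_i}$ and a long part of the weaker singularity at $c_{k_i+s_i}$. These two parts have comparable mass, and the first is mapped onto the second.

Fix a large $i$ and drop it from the notation. Let $z$ be the periodic point with itinerary $P^\infty$, and let $\lambda=(T^s)'(z)>0$. The itineraries of $\zeta$ and $c_{k+s}$ begin with $P^n\tR\tR$, and that of $c_k$ begins with $P^{n+1}\tR\tR$. Each of them first differs from $P^\infty$ by having $\tR$ in place of $\tL$, after an odd number of letters $\tR$. So all three points lie to the left of $z$. Put $r=z-\zeta$ and $h=z-c_k$. By \eqref{eq:code} and bounded distortion,
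\[
r\asymp\lambda^{-n},\qquad h\asymp r/\lambda,\qquad D_{k+s}\asymp\lambda D_k .
\]
Therefore
\begin{equation}\label{eq:A}
A:=(r/D_{k+s})^{1/2}\asymp(h/D_k)^{1/2}.
\end{equation}
Since $r\le Ce^{-\chi ns}$, $D_{k+s}\le4^{k+s}$ and $n\ge i(k+s)$, we also have $A=r^{1/2+o(1)}$ as $i\to\infty$. Let $B=B(\zeta,r)=(z-2r,z)$.

\begin{lem}\label{lem:cluster}
For large $i$, we have $\mu(B\cap T^{-s}B)\ge cA$ and $\mu(B)\le CA$.
\end{lem}

\begin{proof}
The word $\kappa_1\cdots\kappa_{k-1}$ has an odd number of letters $\tR$, so $H_k=[c_k,c_k+\rho_1)$. The map $T^s$ is increasing on $[c_k,z]$, fixes $z$, and has derivative $\asymp\lambda$ there. Hence $B\cap T^{-s}B$ contains an interval $(z-ch,z)\subset[c_k,z]$. By \eqref{eq:lower}, its measure is at least $c(h/D_k)^{1/2}$. This proves the first bound.

For the second, let $V=B(\zeta,r^{1/4})$. We claim that $c_j\in V$ with $j\ge1$ implies $j=k$ or $j\ge k+s$. Indeed $|c_j-z|\le2r^{1/4}$, so by \eqref{eq:code} the itinerary of $c_j$ agrees with $P^\infty$ in at least $cns\ge k+2s$ letters. If $j<k$, this forces $\kappa_{k-1}=\kappa_{k-1+s}$, but these letters are $\tL$ and $\tR$. If $k<j<k+s$, then $P$ occurs in $PP$ at a non-trivial offset, which is impossible because $P$ is not a proper power.

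Now apply \eqref{eq:pieces} over $V$. By (P5), the pieces which are not folded contribute at most $Cr^{3/4}$ to $\mu(B)$. By \eqref{eq:weight} and \eqref{eq:upper}, those folded at age $j$ contribute at most $C(|B\cap H_j|/D_j)^{1/2}$, and they exist only if $c_j\in V$. We have $|B\cap H_k|\le h$, and $D_j\ge ce^{\chi(j-k-s)}D_{k+s}$ for $j\ge k+s$. Using \eqref{eq:A}, we conclude that
\[
\mu(B)\le Cr^{3/4}+C(h/D_k)^{1/2}+C\sum_{j\ge k+s}(r/D_j)^{1/2}\le CA.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:failure}]
Let $B_i$ be the balls just constructed. They are centred at $\zeta$, and Lemma~\ref{lem:cluster} gives $\mu_{B_i}(T^{-s_i}B_i)\ge c$. By (P2), $s_i\mu(B_i)\le Cs_ie^{-\chi n_is_i/2}\to0$. So Theorem~\ref{thm:CP}(c) shows that $N_{B_i}$ does not converge to $\Pi_1$. By Theorem~\ref{thm:CE}(iii), $N_{B(\zeta,r)}$ does converge to $\Pi_1$ along other radii. Hence it has no limit as $r\to0$.
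\end{proof}

\end{document}
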